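\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Nin}{N^{\mathrm{in}}}
\newcommand{\CONGEST}{$\mathsf{CONGEST}$\xspace}

\title{A Simpler Proof for Distributed Dominating Set \\ in Bounded Arboricity Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Dory, Ghaffari, and Ilchi [PODC'22] that minimum weighted dominating set has a deterministic $(2\alpha+1)(1+\eps)$-approximation in $O(\eps^{-1}\log(\Delta/\alpha))$ distributed rounds, on graphs of arboricity at most $\alpha$ and maximum degree $\Delta$. Their proof builds a partial solution, completes it, and tunes a threshold to balance the two costs. We instead let every node cast one vote, and dominate each resulting star in the cheaper of two obvious ways. A single inequality bounds the cost of every star, and summing it gives the factor $\alpha+(\alpha+1)$.

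With no threshold to tune, the algorithm needs $\alpha$ only to stop early. The same proof therefore gives the same approximation in $O(\eps^{-1}\log\Delta)$ rounds when $\alpha$ is unknown. The previous bound in that setting was $(2\alpha+1)(2+\eps)$ in $O(\eps^{-1}\log n)$ rounds.
\end{abstract}

\section{Introduction}

A set of nodes is \emph{dominating} if it meets the closed neighborhood of every node, and the minimum dominating set (MDS) problem asks for such a set of least weight. In general graphs of maximum degree $\Delta$, an $O(\log\Delta)$-approximation can be found both sequentially \cite{Joh74} and by a fast distributed algorithm \cite{KMW06}, and improving it by more than a constant factor is NP-hard \cite{DS14}. Much better factors are possible in sparse graphs. We measure sparsity by the \emph{arboricity}, the least number of forests that together contain all the edges. It is bounded, for instance, in planar graphs and in every class that excludes a minor.

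\subsection{MDS in Bounded Arboricity Graphs}

For unweighted graphs of arboricity $\alpha$, Lenzen and Wattenhofer \cite{LW10} gave distributed algorithms with factors $O(\alpha^2)$ and $O(\alpha\log\Delta)$. Bansal and Umboh \cite{BU17} reached $O(\alpha)$ by LP rounding and proved that $\alpha-1-\eps$ is NP-hard. Morgan, Solomon, and Wein \cite{MSW21} obtained $O(\alpha)$ with a randomized algorithm in $O(\alpha\log n)$ rounds. For weighted graphs, Sun \cite{Sun21} gave a sequential primal-dual algorithm with factor $\alpha+1$.

Dory, Ghaffari, and Ilchi \cite{DGI22} achieved $(2\alpha+1)(1+\eps)$ for weighted graphs in $O(\eps^{-1}\log(\Delta/\alpha))$ rounds. They also showed that $\Omega(\log\Delta/\log\log\Delta)$ rounds are necessary already for $\alpha=2$. Bukov and Solomon \cite[Section~2.3]{BS26} recently reproved the approximation bound along the same lines, as the basis of a dynamic algorithm.

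The algorithm of \cite{DGI22} must be told $\alpha$. Without that knowledge, its authors obtained a factor $(2\alpha+1)(2+\eps)$ in $O(\eps^{-1}\log n)$ rounds, and left open whether the original factor is attainable in time independent of $n$ \cite[Remark~4.5]{DGI22}. For unweighted graphs with unknown $\alpha$, Alipour and Farokhnejad \cite{AF26} gave a $10\alpha(\beta+\log_\beta(\Delta+1))$-approximation in $O(\log_\beta\Delta)$ rounds, for any $\beta>1$.

\subsection{Our Contribution}

We give a new proof of the main theorem of \cite{DGI22}, with the same factor, round complexity, and model. As in that paper, the nodes know $\alpha$ and $\Delta$.

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
Let $0<\eps<1$. In a node-weighted graph of arboricity at most $\alpha$ and maximum degree $\Delta$, a dominating set of weight at most $(2\alpha+1)(1+\eps)\cdot\opt$ can be computed deterministically in $O\left(\frac{\log(\Delta/\alpha)}{\eps}\right)$ rounds of the \CONGEST model.
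\end{restatable}

\paragraph{Unknown Arboricity} The same proof settles the question mentioned above. With $\beta=1+\eps$, it also improves the factor of \cite{AF26} to $(2\alpha+1)\beta$ and extends it to weighted graphs.

\begin{restatable}{theorem}{ThmUnknown}\label{thm:unknown}
For every $\eps>0$, the factor $(2\alpha+1)(1+\eps)$ can be achieved deterministically in $2\lceil\log_{1+\eps}(\Delta+1)\rceil+7$ rounds of the \CONGEST model, by nodes that know $\Delta$ but not $\alpha$.
\end{restatable}

\subsection{Our Techniques}

Consider unit weights first. All nodes start with a common small value $t$, which grows geometrically. A node $u$ \emph{opens} when the values in its closed neighborhood add up to $1$. A node that sees an open node freezes its value and votes for one such node, and the nodes that receive a vote form the output.

To pay for an output node $u$, orient the edges with out-degree at most $\alpha$. The incoming neighbors of $u$ pay their own values. At most $\alpha+1$ other nodes contribute to $u$, none with a larger value than a voter of $u$, so one voter can pay for all of them. Each node thus pays its value $\alpha$ times as an incoming neighbor and $\alpha+1$ times as a voter.

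With weights, the value of $v$ is proportional to the weight of its cheapest dominator, and the voters of $u$ may be too poor to pay. But poor voters have cheap dominators of their own, so we take $u$ only if it costs no more than those. The key step of the analysis is to scale the bound on the weight of $u$ down to the cost that is actually incurred.

\paragraph{Comparison to \cite{DGI22}} We keep their way of growing the values, their appeal to weak duality, and their use of an orientation in the analysis. Their proof, like the one in \cite{BS26}, then takes four further steps:
\begin{enumerate}
\item It separates dominated from undominated nodes by a threshold $\lambda$ on the values.
\item It bounds the partial solution with a factor $\alpha\bigl(\frac{1}{1+\eps}-\lambda(\alpha+1)\bigr)^{-1}$.
\item It bounds the completion separately, with a factor $1/\lambda$.
\item It chooses $\lambda$, as a function of $\alpha$, to make the two factors meet.
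\end{enumerate}
We replace all four by Lemma~\ref{lem:star}, which charges every node by the same rule. In exchange, each node casts one vote and makes one comparison. Our forced last iteration is what remains of their completion step. It serves only to save rounds, and the same lemma covers it. The earlier proof is not long, so the saving lies more in the structure of the argument than in its length. Removing the balancing step is also what yields Theorem~\ref{thm:unknown}.

\paragraph{Comparison to \cite{LW10,AF26}} Letting each node vote for one candidate comes from the greedy algorithms in these papers, and \cite{AF26} points out that it removes the need to know $\alpha$. Both treat unweighted graphs and lose a factor that grows with $\Delta$. To our knowledge, the cheaper-of-two rule for the voters and the inequality of Lemma~\ref{lem:star} are new.

\section{Preliminaries}

Let $G=(V,E)$ have node weights $w_v$, maximum degree $\Delta$, and arboricity at most $\alpha$, where $\alpha\ge1$. Let $\opt$ be the least weight of a dominating set, and let $N^+_v$ consist of $v$ and its neighbors. For a vector $z$ and a set $A\subseteq V$, we write $z(A)=\sum_{v\in A}z_v$. Let $c(v)$ be a cheapest node of $N^+_v$ and let $\tau_v$ be its weight, so that
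\begin{equation}\label{eq:tau}
\tau_v\le w_u\qquad\text{for all } v\in N^+_u .
\end{equation}

Split $E$ into $\alpha$ forests, root every tree, and direct each edge towards its root. Every node then has out-degree at most $\alpha$. We write $\Nin_u$ for the set of incoming neighbors of $u$. The algorithm never sees this orientation.

\paragraph{Model} In the \CONGEST model, $G$ is also the communication network, and one message of $O(\log n)$ bits may cross each edge in each direction per round, where $n=|V|$. Weights are positive integers of $O(\log n)$ bits. A node starts with its own weight and must learn whether it belongs to the output. Logarithms inside $O(\cdot)$ are taken to be at least $1$.

\section{Algorithm for Weighted MDS}

The algorithm has a stopping value $T$, and the analysis needs only $T\ge\frac1{\alpha+1}$. Let $r\ge0$ be the least integer with $T(1+\eps)^{-r}\le\frac1{\Delta+1}$, and put $t_i=T(1+\eps)^{i-r}$. Thus $t_0\le\frac1{\Delta+1}$ and $t_r=T$.

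\paragraph{Algorithm} For $i=0,1,\dots,r$, all nodes perform the following two steps.
\begin{enumerate}
\item Every node $v$ that has not yet voted sets $x_v\gets t_i\tau_v$.
\item A node $u$ is \emph{open} if $x(N^+_u)\ge w_u$ or $i=r$. Every node $v$ that has not yet voted and has an open node in $N^+_v$ votes for one such node.
\end{enumerate}
Let $C_u\subseteq N^+_u$ be the set of nodes that voted for $u$. For each $u$, if $w_u\le\tau(C_u)$ we put $u$ in the output $D$. Otherwise we put $c(v)$ in $D$ for every $v\in C_u$.

\medskip
Either choice dominates $C_u$, at a cost of at most
\[
m_u=\min\{w_u,\ \tau(C_u)\}.
\]
All nodes are open in the last iteration, so the sets $C_u$ partition $V$. Hence $D$ is a dominating set and $w(D)\le\sum_u m_u$. From now on, $x$ denotes the final values unless an iteration is specified.

\begin{observation}\label{obs:load}
Every node $u$ satisfies $x(N^+_u)\le(1+\eps)w_u$.
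\end{observation}

\begin{proof}
In iteration $0$, the sum is at most $(\Delta+1)t_0w_u\le w_u$ by \eqref{eq:tau}. If it changes in a later iteration, then some node of $N^+_u$ has not yet voted, so $u$ was not open in the preceding iteration. The sum was then below $w_u$, and it grows by a factor of at most $1+\eps$.
\end{proof}

\begin{lemma}\label{lem:star}
Every node $u$ satisfies $m_u\le x(\Nin_u)+(\alpha+1)\,x(C_u)$.
\end{lemma}

We first derive the theorem from this inequality.

\ThmMain*

\begin{proof}
Take $T=\frac1{\alpha+1}$. Each node lies in at most $\alpha$ of the sets $\Nin_u$ and in exactly one set $C_u$. Summing Lemma~\ref{lem:star} over $u$ therefore gives
\[
w(D)\le\alpha\,x(V)+(\alpha+1)\,x(V)=(2\alpha+1)\,x(V).
\]
If $D^*$ is an optimal dominating set, then the sets $N^+_u$ with $u\in D^*$ cover $V$. By Observation~\ref{obs:load},
\[
x(V)\le\sum_{u\in D^*}x(N^+_u)\le(1+\eps)\cdot\opt .
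\]

It remains to count rounds. In two initial rounds, each node $v$ announces $w_v$ and then $\tau_v$. In each iteration, it announces whether it is open and then whether it has voted. These two bits suffice, because $x_v$ is determined by $\tau_v$ and the iteration in which $v$ voted. In three final rounds, $v$ notifies the node it voted for, hears that node's decision, and notifies $c(v)$ if needed. The total is $2r+7$ rounds. If $\Delta\le\alpha$ then $r=0$, and otherwise $r=\bigl\lceil\log_{1+\eps}\frac{\Delta+1}{\alpha+1}\bigr\rceil=O\bigl(\frac{\log(\Delta/\alpha)}{\eps}\bigr)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Let $i$ be the first iteration in which $u$ is open, and let $t=t_i$. Every $v\in N^+_u$ has voted by the end of this iteration, so its value is final, and $x_v\le t\tau_v\le tw_u$ by \eqref{eq:tau}. Nobody votes for $u$ earlier, so $x(C_u)=t\,\tau(C_u)$. We claim that
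\begin{equation}\label{eq:open}
w_u\le x(\Nin_u)+(\alpha+1)\,t\,w_u .
\end{equation}
For $i<r$, this holds because $w_u\le x(N^+_u)$ and at most $\alpha+1$ nodes of $N^+_u$ lie outside $\Nin_u$. For $i=r$, it holds because $(\alpha+1)t\ge1$. Now multiply \eqref{eq:open} by $m_u/w_u\le1$, and use $m_u\le\tau(C_u)$:
\[
m_u\le x(\Nin_u)+(\alpha+1)\,t\,m_u\le x(\Nin_u)+(\alpha+1)\,x(C_u).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The algorithm used $\alpha$ only in the choice of $T$, which gives our second result at once.

\ThmUnknown*

\begin{proof}
Take $T=1$, so that $r=\lceil\log_{1+\eps}(\Delta+1)\rceil$. The condition $T\ge\frac1{\alpha+1}$ holds for every $\alpha$. Neither the approximation bound nor the count of $2r+7$ rounds used $\eps<1$.
\end{proof}

\begin{remark}[Unknown $\Delta$]
The run with $T=1$ can be simulated without knowing $\Delta$ either. Call the iteration with $t_i=(1+\eps)^{-j}$ \emph{level} $j$, so that levels count down to $0$. By \eqref{eq:tau}, a node $u$ is not open at any level above $J_u=\lfloor\log_{1+\eps}|N^+_u|\rfloor$. Hence $v$ does not vote at any level above $K_v=\max_{u\in N^+_v}J_u$. After two rounds of exchanging degrees and their local maxima, every node knows $J$ and $K$ for itself and its neighbors, so the bits for those higher levels need not be sent. Each node sends its remaining messages in their original order, each as soon as the messages it depends on have arrived. By induction, no message is sent more than two rounds later than in the original run. The output is unchanged, and $2r+9$ rounds suffice.
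\end{remark}

\end{document}
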